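\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Universal composition operators via Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carmo and Noor determined which linear fractional composition operators on the Hardy spaces $H^2(\C_+)$ and $H^2(\D)$ have a translate that is universal in the sense of Rota. We give a short self-contained proof of this characterization, for the full range of translates. The surjectivity required by the Caradus criterion comes from one application of Jensen's inequality, which compares the adjoint of an affine composition operator with its square. The same lemma serves for both spaces, and for automorphisms as well as non-automorphisms. In particular the theorem of Nordgren, Rosenthal and Wintrobe is obtained in the course of the proof.
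\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal H$ be a separable, infinite dimensional, complex Hilbert space. The \emph{Invariant Subspace Problem} (ISP) asks whether each bounded operator on $\mathcal H$ has a closed invariant subspace other than $\{0\}$ and $\mathcal H$. By an idea of Rota \cite{Rota}, it can be turned into a question about a single operator.

\medskip\noindent
\textbf{Definition.} \emph{A bounded operator $U$ on $\mathcal H$ is universal if every bounded operator on $\mathcal H$ has a non-zero scalar multiple which is similar to the restriction of $U$ to a closed invariant subspace.}
\medskip

For such a $U$, the ISP has an affirmative answer exactly when $U$ has no infinite dimensional minimal invariant subspace. Universality is usually verified by the following test \cite{Caradus}.

\medskip\noindent
\textbf{The Caradus criterion.} \emph{A surjective bounded operator on $\mathcal H$ with infinite dimensional kernel is universal.}
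\medskip

We are concerned with \emph{composition operators} $C_\phi f=f\circ\phi$ on the Hardy spaces of the unit disk $\D$ and the right half-plane $\C_+$. For non-constant $\phi$ these are injective and so cannot be universal. However, a translate $C_\phi-\lambda$ has the same invariant subspaces as $C_\phi$, and Nordgren, Rosenthal and Wintrobe \cite{NRW} found universal translates on $H^2(\D)$ for every hyperbolic automorphism $\phi$. Carmo and Noor \cite{CN} then settled the question for all linear fractional symbols. On $H^2(\C_+)$ only the affine ones induce bounded operators \cite{Matache}, and the answer is as follows.

\begin{thm}\label{thm:halfplane}
Let $\psi(w)=aw+b$ with $a>0$ and $\re b\ge0$. Some translate of $C_\psi$ is universal on $H^2(\C_+)$ if and only if $a>1$ and $\re b>0$. In that case $C_\psi-\lambda$ is universal whenever $0<|\lambda|<a^{-1/2}$.
\end{thm}

Call a linear fractional self-map of $\D$ \emph{hyperbolic} if it has exactly two fixed points in $\C\cup\{\infty\}$ and neither lies in $\D$. Its attracting fixed point $\zeta$ is then on the unit circle $\T$, and $0<\phi'(\zeta)<1$.

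\begin{thm}\label{thm:disk}
Let $\phi$ be a linear fractional self-map of $\D$. Some translate of $C_\phi$ is universal on $H^2(\D)$ if and only if $\phi$ is hyperbolic. In that case, with $a=1/\phi'(\zeta)$, the operator $C_\phi-\lambda$ is universal for $a^{-1/2}<|\lambda|<a^{1/2}$ if $\phi$ is an automorphism, and for $0<|\lambda|<a^{1/2}$ otherwise.
\end{thm}

The difficulty in both theorems is surjectivity. In \cite{CN} the operator $C_\psi$ is transferred to $L^2(\R_+)$ and converted into a vector-valued bilateral weighted shift, to which a theorem of Partington and Pozzi \cite{PP} applies. The case of disk automorphisms is quoted from \cite{NRW}. Simpler proofs of that case were given by Cowen and Gallardo-Guti\'errez \cite{CG}, through adjoints of Toeplitz operators, and by Abad\'ias, Gonz\'alez-Do\~na and Oliva-Maza \cite{AGO}, who write $H^2(\D)$ as a sum of two subspaces and estimate spectral radii on each. For non-automorphisms, the most direct route we know is implicit in the work of Blois, Eidt, Lupatini and Severiano on shadowing \cite{BELS}. They split $L^2(\R_+)$ in two and estimate all forward iterates on one part and all backward iterates on the other, after which surjectivity follows by summing two Neumann series.

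Our proof needs no shift model and no spectral radius estimates. For $\psi(w)=aw+b$, Jensen's inequality shows that the contraction $S=\sqrt a\,C_\psi^*$ on $H^2(\C_+)$ satisfies
\[
\|Sg\|^{1+1/a}\le\|S^2g\|\qquad\text{whenever }\|g\|=1 .
\]
If $a>1$ the exponent is less than $2$, so an approximate eigenvalue of $S$ can only have modulus $0$ or $1$. This gives all the surjectivity needed in Theorems \ref{thm:halfplane} and \ref{thm:disk}. With exponent $2$ the inequality would be the familiar condition of paranormality; we know of no earlier use of the smaller exponent for this purpose. The remaining ingredients are known ideas. They are credited where they occur, and are proved here apart from textbook facts.

The paper is arranged as follows. Section 2 fixes notation and disposes of most of the non-universal cases. Section 3 contains the inequality and the proof of Theorem \ref{thm:halfplane}. Section 4 contains the proof of Theorem \ref{thm:disk}.

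\section{Preliminaries}

\subsection{The Hardy space $H^2(\C_+)$}
This is the space of holomorphic functions $G$ on $\C_+$ with
\[
\|G\|^2=\sup_{x>0}\frac1{2\pi}\int_{-\infty}^{\infty}|G(x+iy)|^2\,dy<\infty .
\]
It is stable under multiplication by bounded holomorphic functions. The Paley--Wiener theorem \cite[Chapter 8]{Hoffman} states that
\[
(Pg)(w)=\int_0^\infty g(t)e^{-tw}\,dt
\]
defines a unitary operator from $L^2(\R_+)$ onto $H^2(\C_+)$. By the Cauchy--Schwarz inequality it follows that $|G(w)|\le\|G\|(2\re w)^{-1/2}$.

\subsection{The Hardy space $H^2(\D)$}
This is the space of holomorphic functions on $\D$ with square summable Taylor coefficients. Every composition operator is bounded on it, by Littlewood's theorem. For $\zeta\in\T$ the Cayley transform $\gamma(z)=(\zeta+z)/(\zeta-z)$ maps $\D$ onto $\C_+$, and $f\mapsto f\circ\gamma^{-1}$ maps $H^2(\D)$ bijectively onto
\[
\K=\{(w+1)G:\ G\in H^2(\C_+)\};
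\]
see \cite[Chapter 8]{Hoffman}. We give $\K$ the norm carried over from $H^2(\D)$. Then $C_\phi$ on $H^2(\D)$ is unitarily equivalent to $C_\psi$ on $\K$, where $\psi=\gamma\circ\phi\circ\gamma^{-1}$. Note that $H^2(\C_+)\subset\K$, and that each $F\in\K$ satisfies
\begin{equation}\label{growth}
|F(w)|\le M\,|w+1|\,(\re w)^{-1/2}\qquad(w\in\C_+)
\end{equation}
for some constant $M$.

\subsection{Linear fractional self-maps}\label{sec:maps}
The linear fractional self-maps of $\C_+$ that fix $\infty$ are the maps $\psi(w)=aw+b$ with $a>0$ and $\re b\ge0$. If $a\ne1$ we put $c=b/(a-1)$, so that
\begin{equation}\label{fixed}
\psi(w)+c=a(w+c).
\end{equation}
The finite fixed point $-c$ lies in $\C_+$ precisely when $a<1$ and $\re b>0$.

Let $\phi$ be a linear fractional self-map of $\D$ with no fixed point in $\D$. Being continuous on $\overline\D$, it fixes some $\zeta\in\T$. For this $\zeta$ we have $\psi(w)=aw+b$ with $a=1/\phi'(\zeta)$. If $a<1$, then necessarily $\re b=0$, so the other fixed point of $\phi$ is also on $\T$. Taking that point as $\zeta$ replaces $a$ by $1/a$. We may therefore assume that $a\ge1$. With this choice $\phi$ is hyperbolic if and only if $a>1$, and it is an automorphism if and only if $\re b=0$.

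\subsection{Conditions for universality}
For completeness we recall the proof of the Caradus criterion. Let $R$ be a bounded right inverse of $U$, and let $V$ be an isometry of $\mathcal H$ onto $\ker U$. Given $T$, choose $\alpha\ne0$ with $\|R\|\,\|\alpha T\|\le1/3$ and put $J=\sum_{n\ge0}R^nV(\alpha T)^n$. Then $\|J-V\|\le1/2$, so $J$ is bounded below, and $UJ=J(\alpha T)$. Hence $U$ restricted to the range of $J$ is similar to $\alpha T$.

In the other direction we use an observation of Schroderus and Tylli \cite{ST}.

\begin{prop}\label{prop:necessary}
If $T-\lambda$ is universal, then $\lambda$ is an interior point of the point spectrum $\sigma_p(T)$.
\end{prop}

\begin{proof}
Some restriction of $T-\lambda$ is similar to a non-zero multiple of the backward shift, and the eigenvalues of the backward shift fill $\D$.
\end{proof}

The next lemma treats both spaces at once, since $H^2(\C_+)\subset\K$. Its conclusion is well known (see \cite{Cowen}). The first part of the proof is K\"onigs's argument, and the second is the usual averaging argument for eigenvalues of semigroups \cite[Section IV.3]{EN}.

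\begin{lem}\label{lem:thin}
Let $\psi$ be a linear fractional self-map of $\C_+$ which either fixes a point of $\C_+$ or has the form $\psi(w)=w+b$ with $b\ne0$. Then $\sigma_p(C_\psi)$, computed on $\K$, has empty interior.
\end{lem}

\begin{proof}
Let $F\circ\psi=\lambda F$ with $0\neq F\in\K$. By the identity theorem $\lambda\ne0$. If $\psi$ fixes $p\in\C_+$, then comparing the first non-zero Taylor coefficients at $p$ gives $\lambda=\psi'(p)^n$ for some integer $n\ge0$. So there are only countably many eigenvalues.

Now let $\psi(w)=w+b$, and fix $w_0$ with $F(w_0)\ne0$. For each $\mu$ with $e^\mu=\lambda$ put
\[
F_\mu(w)=\int_0^1e^{-\mu x}F(w+xb)\,dx .
\]
These $\mu$ form a coset of $2\pi i\mathbb Z$, so the numbers $F_\mu(w_0)$ are the Fourier coefficients of a non-zero continuous function on $[0,1]$. Choose $\mu$ with $F_\mu(w_0)\ne0$. Integration by parts gives
\[
bF_\mu'(w)=e^{-\mu}F(w+b)-F(w)+\mu F_\mu(w)=\mu F_\mu(w),
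\]
so $F_\mu$ is a non-zero multiple of $e^{\mu w/b}$. But $F_\mu(w)=O(|w|)$ on $\re w\ge1$ by \eqref{growth}, which forces $\mu/b$ to be real and non-positive. Thus $\lambda$ lies on the curve $\{e^{-bt}:t\ge0\}$, which has zero area.
\end{proof}

\section{Universality on $H^2(\C_+)$}

Let $\psi(w)=aw+b$ with $a>0$ and $\re b\ge0$. As in \cite{CN}, a change of variable in the Laplace integral gives $C_\psi P=PW$, where
\[
(Wg)(t)=a^{-1}e^{-bt/a}g(t/a).
\]
Hence $\sqrt a\,C_\psi$ is a contraction on $H^2(\C_+)$, and it is an isometry if $\re b=0$. The following lemma is the heart of the paper.

\begin{lem}\label{lem:onto}
Let $a>1$ and $\re b\ge0$. Then $C_\psi-\lambda$ is surjective on $H^2(\C_+)$ whenever $|\lambda|\notin\{0,a^{-1/2}\}$.
\end{lem}

\begin{proof}
The contraction $S=\sqrt a\,W^*$ and its square are given by
\[
(Sg)(t)=\sqrt a\,e^{-\bar bt}g(at),\qquad (S^2g)(t)=a\,e^{-\bar b(1+a)t}g(a^2t).
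\]
Therefore, with $m(t)=e^{-2t\re b/a}$,
\[
\|Sg\|^2=\int_0^\infty m\,|g|^2\,dt,\qquad
\|S^2g\|^2=\int_0^\infty m^{1+1/a}\,|g|^2\,dt .
\]
If $\|g\|=1$, then Jensen's inequality for the probability measure $|g|^2\,dt$ gives
\begin{equation}\label{jensen}
\|Sg\|^{1+1/a}\le\|S^2g\| .
\end{equation}

Suppose that $C_\psi-\lambda$ is not surjective. Then its adjoint is not bounded below, so there are unit vectors $g_n$ with $(S-\mu)g_n\to0$, where $\mu=\sqrt a\,\bar\lambda$. Applying $S+\mu$ shows that $(S^2-\mu^2)g_n\to0$ as well. Thus $\|Sg_n\|\to|\mu|\le1$ and $\|S^2g_n\|\to|\mu|^2$, and \eqref{jensen} yields
\[
|\mu|^{1+1/a}\le|\mu|^2 .
\]
Since $1+1/a<2$, this forces $|\mu|=0$ or $|\mu|=1$.
\end{proof}

For the kernel we use the classical eigenfunctions of hyperbolic composition operators \cite{Nordgren,Deddens}. Let $a>1$, so that $\re c\ge0$, and let $\lambda\ne0$. The equation $a^s=\lambda$ has infinitely many solutions $s$, all with real part $\rho=\log|\lambda|/\log a$. For these $s$ put $e_s(w)=(w+c)^s$, using the principal branch. By \eqref{fixed}, and because $\arg(w+c)$ is bounded on $\C_+$,
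\begin{equation}\label{eigen}
e_s\circ\psi=\lambda e_s\qquad\text{and}\qquad |e_s(w)|\le M_s|w+c|^{\rho}
\end{equation}
for some constant $M_s$. The $e_s$ are linearly independent, since they are eigenfunctions of $(w+c)\frac{d}{dw}$ with distinct eigenvalues $s$.

\begin{proof}[Proof of Theorem \ref{thm:halfplane}]
Let $a>1$, $\re b>0$ and $0<|\lambda|<a^{-1/2}$. Then $\re c>0$ and $\rho<-1/2$. So $|e_s(x+iy)|^2\le M_s^2|iy+c|^{2\rho}$ for all $x>0$, and the right side is integrable in $y$. Hence every $e_s$ lies in $H^2(\C_+)$, and $C_\psi-\lambda$ has infinite dimensional kernel. It is surjective by Lemma \ref{lem:onto}, and therefore universal by the Caradus criterion.

In all other cases $\sigma_p(C_\psi)$ has empty interior. If $\re b=0$, it lies on a circle, because $\sqrt a\,C_\psi$ is an isometry. If $\re b>0$ and $a\le1$, then $\psi$ is a translation or fixes a point of $\C_+$, and Lemma \ref{lem:thin} applies. By Proposition \ref{prop:necessary} no translate is universal.
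\end{proof}

\section{Universality on $H^2(\D)$}

We work in $\K$, and pass from $H^2(\C_+)$ to $\K$ by multiplying by $w+c$. For non-automorphisms this is essentially the equivalence between the disk and half-plane operators used in \cite{CN}. For automorphisms it leads to the decomposition $\K=H^2(\C_+)+(w+c)H^2(\C_+)$, which is a special case of \cite[Lemma 2.2]{AGO} in half-plane coordinates.

\begin{proof}[Proof of Theorem \ref{thm:disk}]
If $\phi$ is not hyperbolic, then by Section \ref{sec:maps} the map $\psi=\gamma\circ\phi\circ\gamma^{-1}$ fixes a point of $\C_+$ or can be taken to be a non-trivial translation. By Lemma \ref{lem:thin} and Proposition \ref{prop:necessary}, no translate of $C_\phi$ is universal.

Let $\phi$ be hyperbolic, so that $\psi(w)=aw+b$ with $a>1$. The hypothesis on $\lambda$ says that $0<|\lambda|<a^{1/2}$, and also that $|\lambda|>a^{-1/2}$ if $\re c=0$. We check the two conditions of the Caradus criterion for $C_\psi-\lambda$ on $\K$.

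\emph{Surjectivity.} Let $G\in H^2(\C_+)$. Then $(w+c)G\in\K$, because $(w+c)/(w+1)$ is bounded on $\C_+$. By \eqref{fixed},
\[
(C_\psi-\lambda)\big((w+c)G\big)=a(w+c)\,(C_\psi-\lambda/a)G .
\]
Since $0<|\lambda/a|<a^{-1/2}$, Lemma \ref{lem:onto} shows that the range of $C_\psi-\lambda$ contains $(w+c)H^2(\C_+)$. If $\re c>0$ this is all of $\K$, because $(w+1)/(w+c)$ is then bounded too. If $\re c=0$, then $|\lambda|>a^{-1/2}$, so by Lemma \ref{lem:onto} the range also contains $H^2(\C_+)$. It therefore contains every function
\[
(w+1)G=(w+c)G+(1-c)G,
\]
and again it is all of $\K$.

\emph{The kernel.} Here $\rho<1/2$, and also $\rho>-1/2$ if $\re c=0$. By \eqref{eigen}, for $w=x+iy\in\C_+$ the quantity $|e_s(w)/(w+1)|^2$ is at most a constant multiple of
\[
(1+y^2)^{\rho-1}\quad\text{if }\rho\ge0,\qquad\qquad
\frac{|iy+c|^{2\rho}}{1+y^2}\quad\text{if }\rho<0 .
\]
In either case the bound is independent of $x$ and integrable in $y$. So every $e_s$ belongs to $\K$, and the kernel is infinite dimensional.
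\end{proof}

\begin{rem}
No other translates are universal. By Proposition \ref{prop:necessary} it suffices to locate the eigenvalues, and we know that $0$ is not one. On $H^2(\C_+)$ they satisfy $|\lambda|\le\|C_\psi\|\le a^{-1/2}$. On $\K$, let $F\circ\psi=\lambda F$ and $F(w_0)\ne0$. Then
\[
\lambda^nF(w_0)=F\big(a^n(w_0+c)-c\big)\qquad(n\ge0),
\]
and \eqref{growth} gives $|\lambda|\le a^{1/2}$ on letting $n\to+\infty$. If $\re c=0$, the identity holds for all integers $n$, and letting $n\to-\infty$ gives $|\lambda|\ge a^{-1/2}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGO} L. Abad\'ias, F. J. Gonz\'alez-Do\~na and J. Oliva-Maza, \emph{Universality arising from invertible weighted composition operators}, arXiv:2406.02330 (2024).

\bibitem{BELS} A. Blois, B.-H. Eidt, P. Lupatini and O. R. Severiano, \emph{Shadowing phenomenon for composition operators on the Hardy space $H^2(\D)$}, arXiv:2603.10575 (2026).

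\bibitem{Caradus} S. R. Caradus, \emph{Universal operators and invariant subspaces}, Proc. Amer. Math. Soc. \textbf{23} (1969), 526--527.

\bibitem{CN} J. R. Carmo and S. W. Noor, \emph{Universal composition operators}, J. Operator Theory \textbf{87} (2022), 137--156; arXiv:1911.06763.

\bibitem{Cowen} C. C. Cowen, \emph{Composition operators on $H^2$}, J. Operator Theory \textbf{9} (1983), 77--106.

\bibitem{CG} C. C. Cowen and E. A. Gallardo-Guti\'errez, \emph{A new proof of a Nordgren, Rosenthal and Wintrobe theorem on universal operators}, Contemp. Math. \textbf{687}, Amer. Math. Soc., 2017, 97--102.

\bibitem{Deddens} J. A. Deddens, \emph{Analytic Toeplitz and composition operators}, Canad. J. Math. \textbf{24} (1972), 859--865.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{Hoffman} K. Hoffman, \emph{Banach Spaces of Analytic Functions}, Prentice-Hall, 1962.

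\bibitem{Matache} V. Matache, \emph{Composition operators on Hardy spaces of a half-plane}, Proc. Amer. Math. Soc. \textbf{127} (1999), 1483--1491.

\bibitem{Nordgren} E. A. Nordgren, \emph{Composition operators}, Canad. J. Math. \textbf{20} (1968), 442--449.

\bibitem{NRW} E. Nordgren, P. Rosenthal and F. S. Wintrobe, \emph{Invertible composition operators on $H^p$}, J. Funct. Anal. \textbf{73} (1987), 324--344.

\bibitem{PP} J. R. Partington and E. Pozzi, \emph{Universal shifts and composition operators}, Oper. Matrices \textbf{5} (2011), 455--467.

\bibitem{Rota} G.-C. Rota, \emph{On models for linear operators}, Comm. Pure Appl. Math. \textbf{13} (1960), 469--472.

\bibitem{ST} R. Schroderus and H.-O. Tylli, \emph{On universal operators and universal pairs}, Proc. Edinb. Math. Soc. \textbf{61} (2018), 891--908; arXiv:1702.05276.

\end{thebibliography}
\end{document}
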